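# Fully Dynamic Reachability in Planar Digraphs in $\tilde O(\sqrt n)$ Time Without a Fixed Embedding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic data structure for reachability in a planar digraph under arbitrary insertions and deletions that keep the graph planar. Queries take $\tilde O(\sqrt n)$ worst-case time. Updates take $\tilde O(\sqrt n)$ time, amortized over $\Omega(n)$ updates.

The best bound in this model was $\tilde O(n^{2/3})$ from 1993 until a recent randomized improvement to $O(n^{0.664})$. Online, square-root time was known only for updates that respect a fixed embedding. Our main tool is a separator hierarchy with few holes that can be maintained while the embedding changes.

## 1 Introduction

A *fully dynamic* graph algorithm answers queries about a graph that is modified by edge insertions and deletions. For planar graphs there are two models. In the *plane* model an embedding is fixed, and every new edge is drawn inside one of its faces. In the more general *planar* model the only promise is that the graph stays planar. A single insertion may then force much of the drawing to be mirrored or moved.

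For undirected connectivity problems, this freedom is well understood. The embeddings of a graph are described by its block-cutpoint tree and its SPQR-trees [1]. Separator-based sparsification handles triconnectivity and planarity testing in the planar model in $O(\sqrt n)$ time [3, 4]. Holm, Italiano, Karczmarz, Łącki and Rotenberg [7] maintain SPQR-trees under deletions and contractions in polylogarithmic amortized time. Holm and Rotenberg [9] later obtained such a bound for fully dynamic planarity testing.

For directed graphs, the two models have remained polynomially apart already for *reachability*, which asks whether there is a path from $s$ to $t$. Subramanian [16] obtained $\tilde O(n^{2/3})$ time per operation in the planar model in 1993. (We write $\tilde O$ to suppress factors polylogarithmic in $n$.) Diks and Sankowski [2] obtained $\tilde O(\sqrt n)$ in the plane model. The first improvement in the planar model came in 2026, when Karczmarz and Włodarczyk [12] gave a Monte Carlo structure with $O(n^{0.664})$ amortized update and query time. They also reached $O(n^{0.49})$ offline, that is, with all operations known in advance. Near-linear total time is known for single-source reachability under deletions only [10].

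The difficulty is that Subramanian's sparse summaries of reachability are not planar, so they cannot simply be summarized again. To merge them quickly one uses the order of the boundary vertices on a few faces, called *holes*. When the embedding changes, these orders change and holes multiply.

**Our results and techniques.** We close the gap between the two models.

**Theorem 1.** *There is a deterministic data structure for an $n$-vertex planar digraph that processes any $k$ planarity-preserving arc insertions and deletions in $\tilde O((n+k)\sqrt n)$ total time. If the graph is initially empty, the total time is $\tilde O(n+k\sqrt n)$. In $\tilde O(\sqrt n)$ worst-case time, it decides whether one given vertex reaches another, and whether the graph is strongly connected.*

We do not get below $\sqrt n$. Whether this is possible online is a question of Dahlgaard (see [12]) that we leave open.

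The proof uses two tools. The first, and the main contribution, is a hierarchy of connected pieces with small boundaries and few holes, maintained under arbitrary planarity-preserving updates. It applies to any summary of a piece that can be merged in time near-linear in the boundary size. The second is such a summary for reachability.

Several ingredients come from earlier work.

- The embedding is maintained by the algorithm of Holm and Rotenberg [8, 9].
- Merging reachability summaries along a separator hierarchy is the approach of Diks and Sankowski [2]. We give a self-contained merge suited to our pieces, based on the path-crossing arguments of [2, 10, 16].
- Our separators and divisions adapt those of [6, 13, 14, 15].
- Rebuilding layers of compression at different frequencies is a familiar technique; see for example [5, 11].

**Organization of the paper.** Section 2 contains definitions. Section 3 states the two tools and outlines the approach. Section 4 maintains the hierarchy. Appendix A derives Theorem 1, Appendix B constructs the summaries, and Appendix C contains the proofs omitted from Section 4.

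## 2 Preliminaries

We view a digraph as a simple undirected graph in which each *edge* carries one arc or two opposite arcs. The words *connected* and *component* refer to the undirected graph. A *plane graph* comes with the clockwise order of the edges around each vertex, and its components are embedded independently. A graph is *subcubic* if all degrees are at most three.

**Flips.** An *articulation flip* takes a subgraph attached to the rest at one vertex, by consecutive edges, and moves it to another corner of that vertex, possibly mirrored. A *separation flip* mirrors a subgraph attached to the rest at two vertices, by consecutive edges at each.

**Theorem 2 (Holm and Rotenberg [8, 9]).** *Starting from $n$ isolated vertices, a plane embedding can be maintained deterministically under planarity-preserving edge insertions and deletions in $O(\log^3 n)$ amortized time. Apart from the updated edge, the embedding changes only through flips. These are carried out one at a time, so their number is bounded by the running time. The neighbors of an edge in the clockwise order around an endpoint can be found in polylogarithmic time.*

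**Local changes.** Let $\Gamma$ be a subcubic plane digraph. A *local change touching* a vertex set $U$ may add or remove vertices of $U$. It may add, remove or redirect edges with both ends in $U$, and it may alter the embedding. We require two things:

- The result is again subcubic and plane.
- On every connected vertex set disjoint from $U$, the clockwise orders are either all kept or all reversed.

**Lemma 3.** *Under $k$ updates to a planar digraph $G$, we can maintain in $\tilde O(n+k)$ time a subcubic plane digraph $\Gamma$ with $O(n)$ vertices such that:*

1. *every non-isolated vertex of $G$ is represented by a strongly connected set of vertices of $\Gamma$, and contracting these sets gives $G$ without its isolated vertices;*
2. *each update causes one local change, and these changes touch $\tilde O(n+k)$ vertices in total, or $\tilde O(k)$ if $G$ is initially empty;*
3. *the clockwise order at any vertex of $\Gamma$ can be found in polylogarithmic time.*

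*Proof.* Insert the initial edges into the structure of Theorem 2, and pass all later edge insertions and deletions to it. Replace each vertex $v$ by nodes $v_e$, one for each incident edge $e$. Join these nodes by a path of two-way edges that follows the cyclic order around $v$, starting anywhere. An edge $e=uv$ of $G$ now joins $u_e$ to $v_e$. This gives (1). A node has degree three only if it is interior to its path, and then Theorem 2 gives its clockwise order. This gives (3).

Inserting or deleting an arc touches $O(1)$ nodes. A flip cuts the cyclic orders of at most two vertices at $O(1)$ corners and reassembles the parts. We touch the nodes next to these corners and the ends of the affected paths, and relink the paths using $O(1)$ edges between touched nodes. Every edge of $\Gamma$ between the flipped part and the rest has touched ends. Hence an untouched connected set lies on one side, and its orders are all kept or all reversed.

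Composing these steps over one update gives a local change. Theorem 2 bounds the number of flips, which proves (2). ∎

**Pieces.** A *piece* is a nonempty connected set $A\subseteq V(\Gamma)$. The midpoint of an edge leaving $A$ is a *port* of $A$, and $b(A)$ is the number of ports. The plane digraph $P(A)$ consists of $\Gamma[A]$ and the half-edges leading to the ports, directed like their edges.

A *hole* of $A$ is a face of $P(A)$ that contains a port. Ports are leaves of $P(A)$, so the ports of a hole have a well-defined cyclic order. We identify the hole with this cyclic sequence. In each hole we fix a closed disc that meets $P(A)$ exactly in these ports, all of which lie on its boundary. The Jordan curve theorem gives the following.

**Observation 4.** *Let $y_1,y_2,y_3,y_4$ be distinct ports of a hole, in cyclic order. A curve from $y_1$ to $y_3$ and a curve from $y_2$ to $y_4$ must meet if both avoid the interior of the disc of that hole.*

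If a local change touches no vertex of $A$, then $P(A)$ stays the same up to mirroring.

A *hierarchy* is a rooted forest whose leaves are the singletons of $V(\Gamma)$. Each inner node is a piece and is the disjoint union of its two or more children. The *width* of an inner node is the sum of $b(Q)$ over its children $Q$.

## 3 Overview of Our Approach

**Maintaining a hierarchy.** Theorem 2 alone does not keep a separator hierarchy useful. For instance, a few updates can attach large components in many different faces of one piece, and each of these faces becomes a hole.

We therefore never repair a piece. When a vertex is touched, we destroy all non-singleton pieces containing it, and their other children become roots. Every surviving piece is at worst mirrored, so its summary remains valid.

This increases the total number of ports of the roots, and periodic rebuilding brings it back down. A rebuild treats surviving pieces as atoms. It costs time near-linear in their number of ports, however many vertices they contain.

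Separators that go around atoms are larger than ordinary ones by a constant factor, and this loss compounds from layer to layer. We use only $O(\log\log n)$ layers, so the total loss is polylogarithmic.

**Theorem 5.** *Let $\Gamma$ be a subcubic plane digraph with at most $n$ vertices, whose clockwise orders can be read in polylogarithmic time. Suppose it undergoes local changes that touch $T$ vertices in total. We can maintain a hierarchy such that after each change:*

- *(a) every piece has $O(\log n)$ holes, whose cyclic orders are available;*
- *(b) the roots have $\tilde O(\sqrt n)$ ports in total;*
- *(c) every vertex lies in $\tilde O(1)$ inner nodes, each of width $O(\sqrt n)$.*

*An inner node is created after its children, keeps the same children, and is destroyed when one of its vertices is touched. The total time, and the total width of all nodes ever created, are $\tilde O(n+T\sqrt n)$.*

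**Merging certificates.** For a vertex or vertex set $Z$, let $\mathrm{out}_A(Z)$ be the set of vertices reachable from $Z$ in $P(A)$, including $Z$ itself.

**Definition 6.** A *certificate* of a piece $A$ is a digraph on the ports of $A$ and some *auxiliary* vertices, with the following properties.

- (C1) One port reaches another in the certificate if and only if it does so in $P(A)$.
- (C2) For each auxiliary vertex $z$ there are a port $x$ and an interval $J$ of a hole, with $x\notin J$, such that the following holds. The ports reachable from $z$ along paths whose inner vertices are all auxiliary are exactly $\mathrm{out}_A(x)\cap J$.

Both properties are invariant under mirroring. Property (C2) ties the auxiliary vertices to the embedding. It will imply that the set reached by any vertex is a union of few intervals in a suitable order, so these sets can be computed by dynamic programming.

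**Theorem 7.** *Let a piece $A$ be partitioned into pieces with $w$ ports in total. Suppose that $A$ and all parts have $O(\log n)$ holes, with known cyclic orders, and that each part $Q$ has a certificate of size $\tilde O(b(Q))$. Then a certificate of $A$ of size $O(b(A)\log^2 n)$ can be computed in $\tilde O(w)$ time.*

**Queries.** We store a certificate with every piece. To answer a query, we descend from the roots to the two query vertices and search the union of the certificates of the remaining pieces. By Theorem 5, this union has size $\tilde O(\sqrt n)$.

## 4 Maintaining the Hierarchy

We begin with a separator lemma, proved in Appendix C. Its last property controls holes without referring to an embedding.

**Lemma 8.** *Let $K$ be a connected planar graph whose vertices have nonnegative weights, and costs in $[1,\tau]$ that sum to $m$. In near-linear time we can find a vertex set $S$ of cost $O(\sqrt{\tau m})$ such that, for every component $B$ of $K-S$:*

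- *$B$ has at most $2/3$ of the total weight, and*
- *$S$ is covered by at most five connected vertex sets disjoint from $B$.*

The next lemma builds one layer of the hierarchy.

**Lemma 9.** *There is a constant $c$ with the following property. Let $\tau\le\tau'$. Let $\mathcal P$ be a partition of $V(\Gamma)$ into pieces, called atoms, with at most $\tau$ ports each and $N$ ports in total. Given the list of atoms that have ports, we can build in $\tilde O(N)$ time a forest of pieces with leaf set $\mathcal P$ such that:*

1. *the roots have at most $cN\tau/\tau'$ ports in total;*
2. *every inner node has at most $\tau'$ ports, width at most $2\tau'$, and $O(\log n)$ holes;*
3. *the height is $O(\log n)$ and the total width is $\tilde O(N)$.*

*Proof.* Atoms without ports are left alone. For a piece $A$ that is a union of atoms, let $m(A)$ be the total number of ports of these atoms.

*Splitting.* Start with the components of $\Gamma$ that contain at least two atoms, and split recursively until only atoms remain.

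To split $A$, contract each of its atoms to a vertex whose cost is its number of ports. This gives a connected planar graph of size $O(m(A))$. Apply Lemma 8 twice. The first time, the weights equal the costs. The second time, the weight of an atom is the number of its ports that are also ports of $A$.

Let $S$ be the union of the two separators. Its cost satisfies $s(A)\le c_0\sqrt{\tau\,m(A)}$ for a constant $c_0$. The children of $A$ are the atoms in $S$ and the components that remain when $S$ is removed.

Every edge between two children has an end in an atom of $S$. Hence the children $Q$ satisfy
$$b(Q)\le \tfrac23 b(A)+s(A),\qquad \sum_Q b(Q)\le b(A)+2s(A). \tag{1}$$
Every child that is not an atom also satisfies $m(Q)\le\frac23m(A)$. So the recursion has depth $O(\log n)$. At each depth it takes $\tilde O(N)$ time, and the widths sum to at most $N$.

*Holes.* We claim that the outside neighbors of a non-atom $A$ at depth $d$ are covered by at most $10d$ connected sets disjoint from $A$. This is trivial for $d=0$. An outside neighbor of a child is either outside its parent or in an atom of $S$, and Lemma 8 covers $S$ by ten more sets. This proves the claim.

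Each of these sets lies in a single face of $\Gamma[A]$, and so do the ports leading to it. Thus $A$ has $O(\log n)$ holes.

*Truncation.* Put $r=\tau'^2/(144c_0^2\tau)$, so that $m(A)\le r$ implies $s(A)\le\tau'/12$. Call a node *small* if it is an atom, or if $m(A)\le r$ and $b(A)\le\tau'$. By (1), the children of a small node are small, and its width is at most $2\tau'$. The output forest consists of the small nodes. This proves (2) and (3) of the lemma.

To count the ports of its roots, we split the other nodes in two stages. Initially there are no ports, and splitting $A$ adds at most $2s(A)$.

First split all non-atoms with $m(A)>r$. Those with $(3/2)^ir<m(A)\le(3/2)^{i+1}r$ are pairwise disjoint, so there are at most $N/((3/2)^ir)$ of them. Summing over $i$, this stage creates
$$N_1=O\big(N\sqrt{\tau/r}\big)=O(N\tau/\tau')$$
ports.

Next split the remaining nodes with $b(A)>\tau'$. Let $\Phi$ be the sum of $\max\{0,b(A)-\tau'/2\}$ over the current pieces. At the start of this stage, $\Phi\le N_1$. By (1), a split decreases $\Phi$ by at least

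- $\tau'/2$, if no child contributes to $\Phi$;
- $b(A)/3-s(A)\ge\tau'/4$, if exactly one child contributes;
- $\tau'/2-2s(A)\ge\tau'/3$, if two or more children contribute.

So there are at most $4N_1/\tau'$ such splits, and each adds at most $\tau'/6$ ports. The roots therefore have at most $2N_1$ ports. ∎

The cyclic orders of the holes can be computed bottom-up, as shown in Appendix C.

**Lemma 10.** *The holes of a new inner node, with their cyclic orders in the current embedding, can be computed from those of its children in time near-linear in its width.*

We can now prove the main theorem of this section.

*Proof of Theorem 5.* Let $\ell=\lceil\log_2\log_2 n\rceil$ and
$$\tau_j=3\,n^{(1-2^{-j})/2}\qquad(0\le j\le\ell).$$
Then $\tau_0=3$, $\tau_\ell=\Theta(\sqrt n)$, and
$$\tau_j^2/\tau_{j-1}=3\sqrt n. \tag{2}$$

Every piece has a *level*. Singletons have level $0$. Let $\mathcal P_j$ be the partition formed by the maximal pieces of level at most $j$. Thus $\mathcal P_\ell$ is the set of roots.

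To *open* a root is to delete it and make its children roots. We keep the number of roots, a list of the roots that have ports, and a list of the pieces of each level. The cost of opening a piece is charged to its creation.

**Rebuilding.** To *rebuild from level $j$*, open all pieces of level at least $j$. Then do the following for $i=j,\dots,\ell$:

- Apply Lemma 9 to $\mathcal P_{i-1}$ with parameters $\tau_{i-1}$ and $\tau_i$.
- Give the new inner nodes level $i$, and compute their holes by Lemma 10.

We initialize the structure by rebuilding from level $1$.

Pieces of level $i$ have at most $\tau_i$ ports, so Lemma 9 is always applicable. A vertex lies in $O(\log n)$ pieces of each level $i\ge1$, each of width at most $2\tau_i$. Together with the bound on holes in Lemma 9, this proves (a) and (c).

Opening a piece of level greater than $j$ does not change $\mathcal P_j$. Hence there is an $L=O(\ell\log n)$ such that opening all pieces that contain one vertex, and changing the edges of that vertex, adds at most $L\tau_j$ ports to $\mathcal P_j$.

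**Updates.** Let $t_j$ count the vertices touched, with multiplicity, since level $j$ was last built. Put $k_j=\lceil n/(L\tau_j^2)\rceil$. A local change touching $U$ is handled as follows.

1. Open, from the top down, every non-singleton piece that meets $U$.
2. Apply the change, and create the singletons of $U$ afresh.
3. Add $|U|$ to every $t_j$.
4. If $t_j\ge k_j$ for some $j$, rebuild from the least such level, and reset the counters of all rebuilt levels.

The inner nodes that survive step 1 are untouched. They are at most mirrored, so their stored holes stay valid up to reversal.

**The number of ports.** After step 4 we have $t_j<k_j$ for every $j$. So $\mathcal P_j$ has gained at most $n/\tau_j$ ports since level $j$ was built. Define $x_0=9n$ and $x_j=cx_{j-1}+n$. We claim that after each change, $\mathcal P_j$ has at most $x_j/\tau_j$ ports.

For $j=0$ this holds because $\Gamma$ is subcubic. Whenever level $j$ is built, level $j-1$ has either just been built or has $t_{j-1}<k_{j-1}$. By induction, $\mathcal P_{j-1}$ then has at most $x_{j-1}/\tau_{j-1}$ ports. By Lemma 9, $\mathcal P_j$ starts with at most $cx_{j-1}/\tau_j$ ports, and the claim follows.

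Since $\ell=O(\log\log n)$, we have $x_j\le n\,2^{O(\ell)}=\tilde O(n)$ for all $j$. In particular, the roots have $\tilde O(n/\tau_\ell)=\tilde O(\sqrt n)$ ports. This proves (b).

**Running time.** A rebuild from level $j$ takes time
$$\sum_{i\ge j}\tilde O(n/\tau_{i-1})=\tilde O(n/\tau_{j-1}),$$
and the same bound holds for the total width it creates. Charge this to the at least $k_j$ touches counted by $t_j$. By (2), each touch pays
$$\tilde O\!\left(\frac{n}{\tau_{j-1}}\cdot\frac{L\tau_j^2}{n}\right)=\tilde O(\sqrt n).$$
A touch is charged at most once for each level. Initialization costs $\tilde O(n)$. ∎

## A Fully Dynamic Reachability

*Proof of Theorem 1.* Maintain $\Gamma$ by Lemma 3 and its hierarchy by Theorem 5. Whenever an inner node is created, compute its certificate by Theorem 7. A singleton has at most three ports. Its certificate simply lists the reachable pairs and has no auxiliary vertices.

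A certificate stays valid for as long as its piece exists. The time spent on certificates is near-linear in the total width created. So the update time is $\tilde O(n+T\sqrt n)$, and Lemma 3 bounds $T$ as required.

**Reachability.** A query $(s,t)$ is trivial if $s=t$ or if one of the two vertices is isolated. Otherwise, let $s'$ and $t'$ be vertices of $\Gamma$ that represent them.

Start from the roots, and repeatedly replace every non-singleton containing $s'$ or $t'$ by its children, without modifying the hierarchy. By Theorem 5(b,c), the resulting partition $\mathcal Q$ has $\tilde O(\sqrt n)$ ports. Its members that have ports can be listed within the same time bound.

Take the union of $P(\{s'\})$, $P(\{t'\})$ and the certificates of the other members, identifying shared ports. A path in $\Gamma$ splits at ports into paths within single members. By (C1), $s'$ therefore reaches $t'$ in this union exactly when it does so in $\Gamma$. One graph search answers the query.

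**Strong connectivity.** Call a piece $A$ *fed* if each of its vertices is reachable in $P(A)$ from a port. Call it *drained* if each of its vertices reaches a port.

An inner node is fed exactly when all its children are fed and every port shared by two children is reachable from a port of the node. This is tested by one search in the union of the children's certificates. The test for being drained is symmetric. We store both bits with each piece.

Assume $n\ge2$ and that $G$ has no isolated vertex, which a counter detects. Choose any $s'$, and form $\mathcal Q$ as above with $t'=s'$. Then $\Gamma$ is strongly connected exactly when both of the following hold:

- every member other than $\{s'\}$ is fed and drained;
- every port both reaches $s'$ and is reachable from $s'$.

A root that has no ports and does not contain $s'$ violates the first condition, and is detected from the number of roots. Everything else is checked in $\tilde O(\sqrt n)$ time. ∎

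## B Merging Certificates

We prove Theorem 7. Subdivide $P(A)$ at the ports of the parts, so that it is the union of the graphs $P(Q)$. We write $\mathrm{out}$ for $\mathrm{out}_A$.

Let $H$ be the union of the certificates of the parts, with shared ports identified. It has size $\tilde O(w)$. By (C1), reachability between ports of parts is the same in $H$ as in $P(A)$.

We first treat pairs of ports on one hole, and then pairs on different holes.

**One hole.** Cut the cyclic order of a hole $X$ to obtain a linear order. Let $\mathrm{last}(x)$ be the largest port of $X$ that $x$ reaches. Let $\mathrm{first}(y)$ be the smallest port of $X$ that reaches $y$.

All values of $\mathrm{last}$ are found in $O(|H|)$ time: search backwards from the ports of $X$ in decreasing order, never revisiting a vertex. The values of $\mathrm{first}$ are found symmetrically.

**Lemma 11.** *For ports $x<y$ of $X$, $x$ reaches $y$ if and only if $\mathrm{first}(y)\le x$ and $y\le\mathrm{last}(x)$.*

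*Proof.* The conditions are clearly necessary. They are also sufficient if either holds with equality. Otherwise
$$\mathrm{first}(y)<x<y<\mathrm{last}(x).$$
By Observation 4, a path from $x$ to $\mathrm{last}(x)$ meets a path from $\mathrm{first}(y)$ to $y$. Switching at a common vertex gives a path from $x$ to $y$. ∎

For each $x$, partition the interval $(x,\mathrm{last}(x)]$ into $O(\log n)$ dyadic intervals. For a dyadic interval $J$, let $x_1<x_2<\cdots$ be the ports whose partition uses $J$, and put $x_0=-\infty$. Create auxiliary vertices $z_1,z_2,\dots$ with the following arcs:

- $x_i\to z_i$;
- $z_i\to z_{i-1}$, for $i>1$;
- $z_i\to y$, for each $y\in J$ with $x_{i-1}<\mathrm{first}(y)\le x_i$.

By Lemma 11, $z_i$ leads exactly to $\mathrm{out}(x_i)\cap J$, so (C2) holds. These gadgets have total size $O(|X|\log n)$ and represent all reachable pairs $x<y$. The pairs $x>y$ are handled by reversing the order.

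**Two holes.** Fix distinct holes $X$ and $Y$ of $A$. Let $Y^+$ be the set of ports of $Y$ that are reachable from $X$, with the cyclic order inherited from $Y$. The empty set and the whole set count as cyclic intervals.

**Lemma 12.** *For every vertex $v$ of $P(A)$, the set $\mathrm{out}(v)\cap Y^+$ is a cyclic interval of $Y^+$.*

*Proof.* Otherwise there are $y_1,y_2,y_3,y_4\in Y^+$, in cyclic order, of which exactly $y_1$ and $y_3$ lie in $\mathrm{out}(v)$. Paths from $X$ to $y_2$ and to $y_4$ avoid $\mathrm{out}(v)$, because no arc leaves that set. Join their starting points through the disc of $X$. This gives a curve from $y_2$ to $y_4$ that is disjoint from the paths from $v$ to $y_1$ and $y_3$. This contradicts Observation 4. ∎

We need a similar statement for the auxiliary vertices of $H$.

**Lemma 13.** *Let $Q$ be a part with $h$ holes, let $x$ be a port of $Q$, and let $J$ be an interval of a hole of $Q$ with $x\notin J$. Put $Z=\mathrm{out}_Q(x)\cap J$ and $R=\mathrm{out}(Z)$. Then $R\cap Y^+$ is a union of at most $2h$ cyclic intervals of $Y^+$.*

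*Proof.* Let $z_1,\dots,z_q$ be the elements of $Z$ in their order along $J$. By Lemma 12 we may assume $q\ge2$. Let $F$ be an out-tree in $P(Q)$ with root $x$ and leaf set $Z$, and let $F'$ be its minimal subtree containing $Z$.

*Pockets.* Consider the drawing of $P(Q)$, together with the disc of the hole that contains $J$. The tree $F'$ divides the outside of this disc into regions. For $i<q$, call the region between $z_i$ and $z_{i+1}$ a *pocket*. It is bounded by the path of $F'$ between these two ports and by the boundary of the disc along $J$.

A pocket is *bad* if it contains the disc of another hole of $Q$, and *good* otherwise. At most $h-1$ pockets are bad. Every port of $Q$ in the closure of a good pocket belongs to $J$. In particular, the path from $x$ to $F'$ does not run inside a good pocket.

In each good pocket draw a curve $\delta_i$ from $z_i$ to $z_{i+1}$ that closely follows $F'$. Apart from its ends, it meets only edges that lie in the pocket and are incident to $F'$. It avoids the interiors of the discs of $X$ and $Y$.

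Every vertex of $R$ is joined to $Z$ within $R$. So the subgraph induced by $R$, together with the curves $\delta_i$, forms at most $h$ connected sets. Call these sets *red*.

*Paths to the other targets.* Let $y\in Y^+\setminus R$, and take a path from $X$ to $y$. It avoids $R$, because no arc leaves $R$.

If the path meets $F$, let $u$ be its last vertex on $F$. Replace the part before $u$ by the path in $F$ from $x$ to $u$. The new path also avoids $R$, since $u\notin R$. We thus obtain a path to $y$ that avoids $R$ and is of one of two kinds:

1. it starts in $X$ and avoids $F$; or
2. it starts at $x$, follows $F$, and never returns to $F$ after leaving it.

A path of the second kind cannot leave $F$ into a good pocket. If it did, it would stay in that pocket until it first reached a port of $Q$. It must reach one, since $y$ is a port of $A$. That port lies in $J$ and is reachable from $x$ in $P(Q)$. It therefore belongs to $Z\subseteq R$, a contradiction.

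Consequently, none of the chosen paths meets a curve $\delta_i$. The paths of the second kind share the vertex $x$. The paths of the first kind can be joined through the disc of $X$. Together they form at most two connected *blue* sets, each disjoint from every red set.

*Counting.* Assign each port of $R\cap Y^+$ to a red set containing it, and each other port of $Y^+$ to a blue set containing it. By Observation 4, the ports of a fixed red set and a fixed blue set do not alternate. Hence at most two consecutive pairs in $Y^+$ have one port in each of these two sets.

There are at most $2h$ choices of a red and a blue set. So membership in $R$ changes at most $4h$ times around $Y^+$. ∎

*Proof of Theorem 7.* It remains to handle each ordered pair $X,Y$ of distinct holes. Find $Y^+$ by one search in $H$. For a vertex $z$ of $H$, let $I(z)$ be the set of ports of $Y^+$ that it reaches.

The set $I(z)$ is a union of $O(\log n)$ cyclic intervals. For a port of a part this is Lemma 12. For an auxiliary vertex it follows from (C2) and Lemma 13.

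Process the strongly connected components of $H$ in reverse topological order. The set of a component is the union of its own ports in $Y^+$ and the sets of its successors. Compute this union by sorting and merging intervals. Every arc of $H$ contributes $O(\log n)$ intervals, so this takes $\tilde O(|H|)$ time. For each $x\in X$ we obtain the single cyclic interval $I(x)=\mathrm{out}(x)\cap Y$.

Build a balanced binary tree with leaves $Y^+$ in order, and direct its arcs toward the leaves. Give each $x\in X$ arcs to $O(\log n)$ nodes whose leaves partition $I(x)$. Delete the inner nodes that no such arc leads to, directly or through an ancestor.

A remaining inner node leads exactly to $\mathrm{out}(x)\cap J$, where $x\in X$ is a port above it and $J$ is the interval of $Y$ spanned by its leaves. So (C2) holds. This gadget has size $O((|X|+|Y|)\log n)$.

The union of all gadgets contains a path for every reachable pair of ports and for no other pair, so (C1) holds. As $A$ has $O(\log n)$ holes, the certificate has size $O(b(A)\log^2n)$ and is computed in $\tilde O(w)$ time. ∎

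## C Omitted Proofs from Section 4

We use the following fact from Lipton and Tarjan [14, Lemma 2 and its proof]. Given a planar graph with nonnegative vertex weights and a rooted spanning tree, one can find in linear time two tree paths starting at the root whose removal leaves components with at most $2/3$ of the total weight.

*Proof of Lemma 8.* We may assume $\tau\le m$. Put $D=\lceil\sqrt{m/\tau}\,\rceil$. Run a breadth-first search with layers $L_0,L_1,\dots$, and let $K_{>i}$ be the subgraph induced by the layers after $L_i$.

Call a vertex set *heavy* if it has more than half of the total weight. By binary search, find the least $i^*\ge0$ for which $K_{>i^*}$ has no heavy component. Among any $D$ layers, one has cost at most $m/D$. Choose such a layer $L_{i_2}$ with $i^*\le i_2<i^*+D$; it may be empty.

If $i^*\ge D$, also choose such a layer $L_{i_1}$ with $i^*-D\le i_1<i^*$, and let $X$ be the heavy component of $K_{>i_1}$. Otherwise put $i_1=-1$ and $X=V(K)$. In both cases $i_2-i_1<2D$.

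Contract each component of $K_{>i_2}$ to a vertex carrying its weight, and attach that vertex as a leaf of the search tree. Apply the Lipton–Tarjan fact to obtain two root paths. Write $N(\cdot)$ for the set of outside neighbors in $K$. Let $S$ consist of:

- $N(X)$;
- the uncontracted vertices of the two paths that lie in $X$;
- $N(Z)$, for each of the at most two contracted components $Z$ on the paths.

The first set is empty or lies in $L_{i_1}$, and the last sets lie in $L_{i_2}$. Each path contributes fewer than $2D$ vertices. So the cost of $S$ is at most
$$2m/D+4D\tau=O(\sqrt{\tau m}).$$

*Balance.* Let $B$ be a component of $K-S$. If $B$ is not contained in $X$, then it is disjoint from the heavy set $X$ and so is not heavy. If $B$ meets one of the two components $Z$, then it lies in $Z$ and again is not heavy. In the remaining case, the image of $B$ in the contracted graph is connected and avoids both paths. Its weight is then at most $2/3$ of the total.

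*Covering.* The vertices that one root path contributes form a subpath, which gives two connected sets disjoint from $B$.

Now let $W$ be $X$ or one of the components $Z$, with $N(W)\ne\emptyset$. Both $W\cup N(W)$ and $V(K)\setminus W$ contain $N(W)$, and the first is connected. The second is connected as well: it consists of an initial sequence of layers and of other components attached to these layers.

Since $N(W)\subseteq S$, the set $B$ is either contained in $W$ or disjoint from $W\cup N(W)$. So one of the two sets is disjoint from $B$. This gives at most three more connected sets. ∎

*Proof of Lemma 10.* With each piece we store one of its vertices of degree three, together with the clockwise order at that vertex when the piece was created. Comparing this with the current order tells whether the piece has been mirrored. A piece without such a vertex has at most two ports, and mirroring does not affect their cyclic order.

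For a child $Q$ and a port $p$ of $Q$, we can thus find the port $\mathrm{next}_Q(p)$ that follows $p$ on its hole in the current embedding.

To find the successor of a port $p$ of the new node $A$, start in the child $Q$ that has $p$ and move to $q=\mathrm{next}_Q(p)$. While $q$ is shared with another child $Q'$, replace $Q$ by $Q'$ and $q$ by $\mathrm{next}_{Q'}(q)$. This follows the boundary walk of the face of $P(A)$ containing $p$, and it stops at the next port of $A$. Over all $p$, each pair of a child and one of its ports is used at most once. ∎
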